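\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[The Bollob\'as theorem for weighted norms]{A short proof of the Bollob\'as theorem for weighted norms of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dantas and Medina proved a Bollob\'as type theorem for the weighted norm of polynomials of bounded degree on a uniformly convex Banach space. We give a short, self-contained proof of it. We average a function with its composition with a rank-one projection, and then apply Baire's theorem. The argument gives a modulus inversely proportional to $N+2$, where $N$ is the degree, and it shows that the functions attaining their weighted norm are residual.
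\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorems of Bishop and Phelps \cite{BP}, Bollob\'as \cite{Bol} and Lindenstrauss \cite{Lind} on norm attainment have many counterparts for polynomials and holomorphic functions, \cite{AAGM, CM, Lee}. In particular, a Bollob\'as theorem holds for homogeneous polynomials on uniformly convex spaces, \cite{ABC}. Weighted norms bring a different difficulty, since the supremum is approached inside the ball, at a radius which changes when the function is perturbed. Dantas and Medina \cite{DM} showed that the functions attaining their weighted norm need not be dense. Their main theorem says that, on a uniformly convex space, denseness does hold for polynomials of bounded degree, together with a Bollob\'as type control of the point of attainment. This note gives a simpler proof of that theorem. For related results on weighted spaces of holomorphic mappings, see \cite{JRV}.

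\subsection{Preliminaries and notation}
The letters $X$ and $Y$ stand for non-zero complex Banach spaces, and $B_X$ is the \emph{open} unit ball of $X$. We write $\C x$ for the linear span of $x\in X$. The space $X$ is \emph{uniformly convex} when
\[
\delta(\ep):=\inf\Big\{1-\Big\|\frac{a+b}{2}\Big\| : a,b\in\overline{B_X},\ \|a-b\|\geq\ep\Big\}
\]
is positive for every $0<\ep\leq1$.

Put $v(z)=1-\|z\|^2$. For a bounded function $f:B_X\to Y$, set
\[
\|f\|_\infty=\sup_{z\in B_X}\|f(z)\| \qquad\text{and}\qquad \|f\|_v=\sup_{z\in B_X}v(z)\|f(z)\|,
\]
so that $\|f\|_v\leq\|f\|_\infty$. We say that $f$ \emph{attains its $v$-norm} at $y\in B_X$ if $v(y)\|f(y)\|=\|f\|_v$. The elements of a function space $E$ which do so at some point form the set $\NA_vE$.

We work with the space $\mathcal P^N(X;Y)$ of continuous polynomials of degree at most $N$, and with the space $\mathcal A_u(B_X;Y)$ of uniformly continuous (hence bounded) holomorphic functions from $B_X$ into $Y$. Both are complete under $\|\cdot\|_\infty$, and both are stable under $f\mapsto f\circ\pi$ when $\pi:X\to X$ is linear with $\|\pi\|\leq1$; see \cite{Mujica} for background. Apart from these facts, we use only the Hahn--Banach theorem, the maximum modulus principle and Baire's theorem.

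\subsection{Our results}
In Section \ref{Sec2} we bound the supremum norm of a polynomial by its $v$-norm, using the classical argument for Bernstein's growth inequality. In Section \ref{Sec3} we prove the theorem of Dantas and Medina \cite[Theorem 3.4]{DM}, with an explicit modulus (see Theorem \ref{main}). On the way we obtain their denseness result \cite[Corollary 3.5]{DM}, in the stronger form of residuality (see Theorem \ref{residual}). No result from \cite{DM} is used.

Several ideas are borrowed. It was Dantas and Medina who proposed to project onto $\C x$ and to let uniform convexity produce a gain in the weight. Our use of Baire's theorem follows the scheme of Deville, Godefroy and Zizler \cite{DGZ}, which Lee \cite{Lee} applied to strong peak functions and homogeneous polynomials. Deducing a Bollob\'as theorem from one localizing perturbation followed by denseness is also a known device; it appears, for instance, in \cite{JRV}. To our knowledge, the new ingredient is the perturbation \eqref{average} below. Unlike those of \cite{Lee, JRV}, it requires no supply of peak functions, because it is made from the given function itself.

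\section{The weighted norm controls the supremum norm}\label{Sec2}

The two norms are equivalent on $\mathcal P^N(X;Y)$ by \cite[Theorem 2.7]{DM}. Here is a direct proof.

\begin{lemma}\label{growth}
If $N\in\N$ and $P\in\mathcal P^N(X;Y)$, then $\|P\|_\infty\leq\frac e2(N+2)\|P\|_v$.
\end{lemma}

\begin{proof}
Fix $z\in B_X$ and $0<r<1$. The function $\lambda\mapsto\lambda^NP(z/\lambda)$ extends to a $Y$-valued polynomial on $\C$. By the maximum modulus principle on the disc $|\lambda|\leq1/r$,
\begin{equation}\label{bernstein}
\|P(z)\|\leq r^{-N}\max_{|\lambda|=1/r}\|P(z/\lambda)\|\leq\frac{\|P\|_v}{r^N(1-r^2)}.
\end{equation}
For $r^2=\frac N{N+2}$ we have $r^{-N}=(1+\frac2N)^{N/2}\leq e$ and $(1-r^2)^{-1}=\frac{N+2}2$.
\end{proof}

\section{Denseness of the functions attaining their weighted norm}\label{Sec3}

Let us first compare the two methods. Given a point $x$ where $f$ almost attains its $v$-norm, and a contractive projection $\pi$ onto $\C x$, Dantas and Medina replace $f$ by $f\circ\big((1-t)\mathrm{Id}+t\pi\big)$. Since the variable is moved, they need Lipschitz estimates, as well as a lower bound for $\|f\|$ at the displaced point. They then iterate the perturbation, and extract a limit point by means of a lemma on sequences of nearby lines.

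We take the convex combination of the \emph{values} instead:
\begin{equation}\label{average}
g=(1-t)f+t\,f\circ\pi.
\end{equation}
The function $g$ agrees with $f$ on $\C x$, and away from $\C x$ its second summand is strictly smaller in the weighted sense. Thus the triangle inequality is enough to confine the almost maximizing points of $g$ near $\C x$. Such confinement is an open condition, so Baire's theorem takes the place of the iteration.

\subsection{The main theorem}
The statement to be proved is the following. The restriction $\ep\leq1$ is harmless, as the conclusion weakens when $\ep$ grows.

\begin{theorem}[Dantas--Medina]\label{main}
Suppose that $X$ is uniformly convex, $Y$ is any Banach space and $N\in\N$. Given $0<\ep\leq1$, put
\[
\eta(\ep)=\frac{\ep^3\,\delta(\ep)}{4(N+2)}.
\]
If $P\in\mathcal P^N(X;Y)$ and $x\in B_X$ satisfy $\|P\|_v=1$ and $v(x)\|P(x)\|\geq1-\eta(\ep)$, then there exist $Q\in\mathcal P^N(X;Y)$ and $y\in B_X$ with
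\[
v(y)\|Q(y)\|=\|Q\|_v,\qquad d(y,\C x)<\ep\qquad\text{and}\qquad\|P-Q\|_\infty<\ep.
\]
\end{theorem}

From now on $X$ is uniformly convex, and $E$ is either $\mathcal P^N(X;Y)$ or $\mathcal A_u(B_X;Y)$, endowed with $\|\cdot\|_\infty$. We shall also prove the next result.

\begin{theorem}\label{residual}
The set $\NA_vE$ contains a dense $G_\delta$ subset of $E$.
\end{theorem}

\noindent\textbf{Notation}: For $x\in B_X$ and $0<\ep\leq1$, let $U(x,\ep)$ be the set of all $f\in E$ such that
\[
\sup\big\{v(z)\|f(z)\| : z\in B_X,\ d(z,\C x)\geq\ep\big\}<\|f\|_v,
\]
with $\sup\emptyset=0$. Both sides are seminorms in $f$ dominated by $\|\cdot\|_\infty$. Hence $U(x,\ep)$ is open.

\medskip
Both theorems rest on a single estimate.

\begin{lemma}\label{key}
Let $f\in E$, $x\in B_X$ and $\ep,t\in(0,1]$. Write $\gamma=\ep^2\delta(\ep)$ and assume that
\begin{equation}\label{almost}
v(x)\|f(x)\|>(1-t\gamma)\|f\|_v.
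\end{equation}
Then there is $g\in U(x,\ep)$ with $\|g-f\|_\infty\leq2t\|f\|_\infty$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem there is a projection $\pi$ of $X$ onto $\C x$ with $\|\pi\|\leq1$ (if $x=0$, then $\pi=0$). Define $g$ by \eqref{average}. Clearly $g\in E$, $g(x)=f(x)$ and $\|g-f\|_\infty\leq2t\|f\|_\infty$.

Let $z\in B_X$ with $d(z,\C x)\geq\ep$, so that $\|z\|\geq\ep$ and $\|z-\pi z\|\geq\ep$. The vectors $a=z/\|z\|$ and $b=\pi a$ lie in $\overline{B_X}$, and $\|a-b\|\geq\ep$. Since $b=\pi\big(\frac{a+b}2\big)$, we get $\|b\|\leq1-\delta(\ep)$. Therefore
\[
v(\pi z)-v(z)=\|z\|^2(1-\|b\|^2)\geq\ep^2\delta(\ep)\geq\gamma\,v(\pi z),
\]
that is,
\begin{equation}\label{gain}
v(z)\leq(1-\gamma)\,v(\pi z).
\end{equation}
It follows that
\[
v(z)\|g(z)\|\leq(1-t)\,v(z)\|f(z)\|+t(1-\gamma)\,v(\pi z)\|f(\pi z)\|\leq(1-t\gamma)\|f\|_v.
\]
On the other hand, $\|g\|_v\geq v(x)\|f(x)\|>(1-t\gamma)\|f\|_v$. So $g\in U(x,\ep)$.
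\end{proof}

\begin{proof}[Proof of Theorem \ref{residual}]
For $n\in\N$, consider the open set $U_n=\bigcup_{x\in B_X}U(x,1/n)$. If $f\neq0$ and $t\in(0,1]$, then, by the definition of $\|f\|_v$, some $x$ satisfies \eqref{almost} with $\ep=1/n$. Lemma \ref{key} gives $d(f,U_n)\leq2t\|f\|_\infty$. As $t$ is arbitrary, $U_n$ is dense. By Baire's theorem, so is $\bigcap_nU_n$.

Let $f\in\bigcap_nU_n$, and choose $(z_k)\subseteq B_X$ with $v(z_k)\|f(z_k)\|\to\|f\|_v>0$. For each $n$ there is $x_n$ with $f\in U(x_n,1/n)$. Thus all but finitely many $z_k$ lie within $1/n$ of $\C x_n$, and hence within $1/n$ of the compact set $\C x_n\cap2\overline{B_X}$. This shows that $(z_k)$ is totally bounded, so a subsequence converges to some $y\in\overline{B_X}$. In the limit, $0<\|f\|_v\leq(1-\|y\|^2)\|f\|_\infty$. Hence $y\in B_X$ and, by continuity, $f$ attains its $v$-norm at $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
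Take $E=\mathcal P^N(X;Y)$ and $t=\frac{\ep}{3(N+2)}$. Since $\eta(\ep)<t\ep^2\delta(\ep)$, condition \eqref{almost} holds for $P$ and $x$. Moreover, $2t\|P\|_\infty\leq e\ep/3<\ep$ by Lemma \ref{growth}. So, by Lemma \ref{key}, the open set
\[
\{Q\in U(x,\ep) : \|Q-P\|_\infty<\ep\}
\]
is non-empty. By Theorem \ref{residual}, it contains a polynomial $Q$ which attains its $v$-norm at some $y\in B_X$. Finally, $d(y,\C x)<\ep$ because $Q\in U(x,\ep)$.
\end{proof}

\subsection{Further consequences}
We close with two variants which need no new argument.

\begin{remark}
The degree enters only through Lemma \ref{growth}, and it disappears if distances are measured in the $v$-norm. Precisely, let $0<\ep\leq1$, and let $f\in E$ and $x\in B_X$ satisfy $\|f\|_v=1$ and $v(x)\|f(x)\|\geq1-\ep^3\delta(\ep)/4$. Then some $h\in E$ with $\|h-f\|_v<\ep$ attains its $v$-norm at a point $y$ with $d(y,\C x)<\ep$. In particular, $\mathcal A_u(B_X;Y)$ satisfies a Bollob\'as theorem too.

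Indeed, $\|f\circ\pi\|_v\leq\|f\|_v$ because $v(z)\leq v(\pi z)$. So the function \eqref{average} with $t=\ep/3$ belongs to the open set $\{h\in U(x,\ep):\|h-f\|_v<\ep\}$, which therefore meets $\NA_vE$.
\end{remark}

\begin{remark}
The proof covers all the admissible weights of \cite{DM}, namely $v(z)=\widetilde v(\|z\|)$ with $\widetilde v$ continuous and strictly decreasing on $[0,1]$, and $\widetilde v(1)=0$. The bound $\|\pi z\|\leq(1-\delta(\ep))\|z\|$ from the proof of Lemma \ref{key} gives \eqref{gain} with
\[
\gamma=1-\max_{\ep\leq s\leq1}\frac{\widetilde v(s)}{\widetilde v\big((1-\delta(\ep))s\big)}>0.
\]
Also, the argument for \eqref{bernstein} with $r=1/2$ gives $\|P\|_\infty\leq C\|P\|_v$, where $C=2^N/\widetilde v(1/2)$. Since $\|\cdot\|_v\leq\widetilde v(0)\|\cdot\|_\infty$, the sets $U(x,\ep)$ are still open. The remaining steps are the same, with $t=\min\{1,\ep/(3C)\}$ and $\eta(\ep)=t\gamma/2$.
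\end{remark}

\end{document}
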